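# Counting ℤ₅-colourings of planar graphs by the five-colour argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langhede and Thomassen proved that every simple planar graph on $n$ vertices has at least $2^{n/9}$ $\mathbb Z_5$-colourings. We give a short self-contained proof that follows the textbook proof of the five-colour theorem: take a vertex of degree five and identify two of its neighbours. One polynomial identity makes this step valid for group colourings. A few more lines raise the best known bound from $5^{n/4}$ to $20\cdot 3^{(n-1)/2}$, both for $\mathbb Z_5$-colourings and for 5-list-colourings.

## 1. Introduction

All graphs are finite and simple. Fix an orientation of a graph $G$ and a map $\varphi:E(G)\to\mathbb Z_5$. A *colouring* is a map $f:V(G)\to\mathbb Z_5$ such that $f(w)-f(u)\ne\varphi(uw)$ for every edge directed from $u$ to $w$. Let $N(G,\varphi)$ be the number of colourings. Langhede and Thomassen [10] proved that $N(G,\varphi)\ge 2^{n/9}$ when $G$ is planar with $n$ vertices. We prove their theorem in the following stronger form, due to Bosek, Grytczuk, Gutowski, Serra and Zając [3].

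**Theorem 1.** *If $G$ is a planar graph on $n$ vertices, then $N(G,\varphi)\ge 5^{n/4}\ge 2^{n/9}$ for every orientation and every $\varphi$.*

### Previous proofs

That one colouring exists was shown by Lai and Zhang [9]. It also follows from Thomassen's proof of 5-choosability [12]. That proof is an induction on a stronger statement, with separate conditions for two precoloured vertices, for the rest of the outer cycle, and for the interior.

The proof in [10] builds on Thomassen's bound of $2^{n/9}$ for list colourings [13]. It extends the outer-cycle induction to three precoloured vertices and analyses the obstructions at length.

The simplest known proof, which also gave the best known bound, is that of [3]. It has three stages:

1. Zhu's algebraic version [14] of the outer-cycle induction finds a suitable monomial in the graph polynomial. It has a chord case and three chordless subcases.
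2. The Combinatorial Nullstellensatz turns this monomial into one colouring.
3. The Alon–Füredi theorem [1] turns one colouring into many.

The first two stages can be replaced by Thomassen's original induction. Zhu's theorem also has a shorter outer-cycle proof by Gu and Zhu [6], and a proof through Schnyder woods by Kozik and Podkanowicz [8].

For the more general correspondence colourings, Postle and Smith-Roberge [11] proved an exponential bound, and Dvořák and Smith-Roberge [4] recently obtained $2^{n/7}$. Both arguments are much longer.

### What is new

We keep the graph polynomial of [2, 3] but dispense with the outer-cycle induction. There are no precoloured vertices, boundary conditions or decompositions. Instead we use the classical contraction proof of the five-colour theorem (see, for example, [7]).

That proof does not apply directly to group colourings, because identifying two vertices creates parallel edges carrying different constraints. The new ingredient, Lemma 3(b), shows that in the graph polynomial the duplicate edges can be cancelled. To my knowledge this reduction has not been observed before.

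A standard dimension count then gives all the colourings at once, in place of stages 2 and 3. The whole proof of Theorem 1 is in Section 2. It assumes only elementary algebra and basic facts about plane graphs, such as Euler's formula.

Section 3 adds a short argument that improves the base of the exponential from $5^{1/4}\approx1.495$ to $\sqrt3\approx1.732$.

**Theorem 2.** *If $G$ is a planar graph on $n\ge3$ vertices, then $N(G,\varphi)\ge 20\cdot3^{(n-1)/2}$ for every orientation and every $\varphi$. The same bound holds for the number of proper colourings of $G$ from any lists of size five.*

The base cannot exceed $2$. A triangulation built from a triangle by repeatedly inserting vertices of degree three has exactly $60\cdot2^{n-3}$ ordinary 5-colourings.

## 2. Proof of Theorem 1

We work with polynomials over the field $\mathbb Z_5$, with one variable $x_u$ for each vertex $u$. The graph polynomial is
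$$P_G=\prod_{u\to w}(x_w-x_u),$$
where the product is over the directed edges. The orientation affects only its sign.

A monomial is *reduced* if all its exponents are at most $4$. We write $\equiv$ for congruence modulo the ideal generated by the powers $x_u^5$. Thus $A\equiv0$ means that no reduced monomial occurs in $A$. We use two immediate facts.

* **(F1)** $(x_w-x_u)^5=x_w^5-x_u^5\equiv0$.
* **(F2)** If $A\equiv0$ and $d\le4$, then the coefficient of $x_u^d$ in $A$, which is a polynomial in the other variables, is also $\equiv0$.

Call $G$ *good* if $P_G\not\equiv0$. We show that planar graphs are good, and then count their colourings.

### Deleting and identifying

**Lemma 3.**

**(a)** *If $v$ has degree at most $4$ and $G-v$ is good, then $G$ is good.*

**(b)** *Let $a,c$ be non-adjacent vertices with exactly two common neighbours $b,v$, and suppose that $bv$ is an edge. Let $G'$ be the simple graph obtained by identifying $c$ with $a$ and discarding the two duplicate edges. If $G'$ is good, then $G$ is good.*

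*Proof.* (a) If $v$ has degree $d$, the coefficient of $x_v^d$ in $P_G$ is $\pm P_{G-v}$. Apply (F2).

(b) Put $p=x_b-x_a$, $q=x_v-x_a$ and $t=x_c-x_a$. Separating the five edges $ab,av,bv,cb,cv$ from the others, we have
$$P_G=\pm\,pq(q-p)(t-p)(t-q)\,R,\qquad P_{G'}=\pm\,pq(q-p)\,R',$$
where $R$ is the product over the other edges, and $R'$ is $R$ with $x_c$ replaced by $x_a$. Let
$$D=(t-p)(t^4-q^4)-(t-q)(t^4-p^4).$$
This polynomial vanishes when any two of $p,q,t$ are equal, so it is divisible by $(q-p)(t-p)(t-q)$. Hence $pqDR$ is a multiple of $P_G$.

By (F1) we have $p^5\equiv q^5\equiv0$, so
$$pqD\equiv pq\big[(t-p)-(t-q)\big]t^4=pq(q-p)\,t^4 .$$
Also $t$ divides $R-R'$ and $t^5\equiv0$, so $t^4R\equiv t^4R'$. Therefore
$$pqDR\equiv\pm\,t^4P_{G'} .$$

If $P_G\equiv0$, it follows that $t^4P_{G'}\equiv0$. The coefficient of $x_c^4$ in $t^4P_{G'}$ is $P_{G'}$, so $P_{G'}\equiv0$ by (F2). ∎

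To motivate this computation, note that $1-t^4$ is the indicator function of $t=0$ on $\mathbb Z_5$. In top degree, multiplying by $t^4$ therefore plays the role of giving $a$ and $c$ the same colour.

### Finding two neighbours to identify

**Lemma 4.** *Every plane triangulation with minimum degree at least $5$ has a vertex $v$ of degree $5$ with three consecutive neighbours $a,b,c$ such that $a$ and $c$ are non-adjacent and have no common neighbours other than $b$ and $v$.*

*Proof.* Among the triangles with at least one vertex strictly inside, choose a triangle $T$ with the fewest. (The outer triangle is a candidate.) A triangle through a vertex inside $T$ lies in the closed disc bounded by $T$ and encloses fewer vertices than $T$. Hence:

> $(*)$ Every triangle through a vertex inside $T$ bounds a face.

Let $H$ be the triangulation formed by $T$ and its interior. Euler's formula gives $\sum_{u\in V(H)}(6-\deg_H u)=12$. The three vertices of $T$ have degree at least $3$ in $H$, so together they contribute at most $9$. Thus some vertex $v$ inside $T$ has degree at most $5$, and hence exactly $5$.

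The neighbours of $v$, in order around $v$, form a cycle $C=u_1u_2u_3u_4u_5$. By $(*)$ applied to $v$, this cycle has no chord. As $T$ has only three vertices, we may choose the labels so that $u_2$ is inside $T$.

We claim that $(u_1,u_2,u_3)$ or $(u_2,u_3,u_4)$ can serve as $(a,b,c)$. Otherwise there are paths $u_1wu_3$ and $u_2w'u_4$ with $w,w'\notin V(C)\cup\{v\}$. Both lie on the side of $C$ not containing $v$, and their ends alternate on $C$. So they meet, that is, $w=w'$. By $(*)$, the four triangles
$$u_2vu_1,\qquad u_2u_1w,\qquad u_2wu_3,\qquad u_2u_3v$$
all bound faces. Then $u_2$ has degree $4$, a contradiction. ∎

The next statement is Zhu's theorem [14] in characteristic $5$, as used in [3]. It now has the same proof as the five-colour theorem.

**Proposition 5.** *Every planar graph is good.*

*Proof.* Use induction on the number $n$ of vertices; the case $n\le2$ is clear. Adding edges replaces $P_G$ by a multiple of it, so we may assume that $G$ is a triangulation. If some vertex has degree at most $4$, apply induction and Lemma 3(a).

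Otherwise take $v,a,b,c$ from Lemma 4 and form $G'$ as in Lemma 3(b). The graph $G'-v$ is planar: it arises from $G$ by deleting the edges at $v$ other than $va$ and $vc$, contracting these two, and discarding a duplicate edge. So $G'-v$ is good by induction. Since $v$ has degree $4$ in $G'$, Lemma 3(a) shows that $G'$ is good. Then $G$ is good by Lemma 3(b). ∎

### Counting

Number the vertices $1,\dots,n$ in any way, and write $x^\beta=x_1^{\beta_1}\cdots x_n^{\beta_n}$. Order monomials by total degree, breaking ties by the exponent of $x_n$, then by that of $x_{n-1}$, and so on. Multiplication by a monomial preserves this order. The next lemma is an instance of the standard "footprint" argument from coding theory (see [5]).

**Lemma 6.** *Let $G$ be good, and let $x^\beta$ be the largest reduced monomial occurring in $P_G$. Then, for every $\varphi$,*
$$N(G,\varphi)\ge\prod_{i=1}^n(5-\beta_i).$$

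*Proof.* The colourings are exactly the points of $\mathbb Z_5^n$ at which
$$Q=\prod_{u\to w}\big(x_w-x_u-\varphi(uw)\big)=P_G+(\text{terms of lower degree})$$
is non-zero. For each integer vector $\gamma$ with $0\le\gamma_i\le4-\beta_i$ for all $i$, take $x^\gamma Q$ and repeatedly replace a factor $x_i^5$ by $x_i$ until all monomials are reduced. Call the result $Q_\gamma$. The replacements do not change values on $\mathbb Z_5^n$, so $Q_\gamma$ vanishes outside the set of colourings.

Each replacement lowers the degree of the monomial it affects. So the top-degree terms of $Q_\gamma$ are the reduced terms of $x^\gamma P_G$, and the largest monomial of $Q_\gamma$ is $x^{\beta+\gamma}$. These monomials are distinct, so the polynomials $Q_\gamma$ are linearly independent.

They are also independent as functions, because a non-zero polynomial of degree at most $4$ in each variable cannot vanish on all of $\mathbb Z_5^n$. (Apply, one variable at a time, the fact that a non-zero polynomial of degree at most $4$ has at most four roots.)

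We have found $\prod_i(5-\beta_i)$ independent functions supported on the set of colourings. The space of all such functions has dimension $N(G,\varphi)$. ∎

**Proof of Theorem 1.** By Proposition 5, Lemma 6 applies. Put $k_i=4-\beta_i$. Since $\sum_i\beta_i=|E(G)|\le3n$, we have $\sum_i k_i\ge n$. Since $k+1\ge5^{k/4}$ for $k=0,1,2,3,4$,
$$N(G,\varphi)\ge\prod_i(k_i+1)\ge5^{n/4}.\qquad∎$$

## 3. Proof of Theorem 2

Adding edges, with any labels, cannot increase the number of colourings. So assume that $G$ is a triangulation. List its faces so that each one after the first shares an edge with an earlier one, and number the vertices in order of first appearance. Then vertices $1$ and $2$ are adjacent, and each vertex $i\ge3$ forms a triangle with two earlier vertices.

Let $x^\beta$ be as in Lemma 6 for this numbering, and again put $k_i=4-\beta_i$. Let $\bar P$ be the sum of the reduced terms of $P_G$. Thus $\bar P\equiv P_G$, and the largest monomial of $\bar P$ is $x^\beta$.

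Let $i\ge3$ form a triangle with $j,l<i$. Put
$$p=x_l-x_j,\qquad q=x_i-x_j,\qquad g=q^3+q^2p+qp^2+p^3 .$$
The polynomial $pq(q-p)$ divides $P_G$, and $pq(q-p)g=pq^5-p^5q\equiv0$. Hence $g\bar P\equiv0$. The largest monomial of $g\bar P$ is $x_i^3x^\beta$, so this monomial is not reduced. This means that $k_i\le2$. The same argument with $g=(x_2-x_1)^4$ gives $k_2\le3$. Trivially $k_1\le4$.

Checking the possible values of each $k_i$, we get
$$k_1+1\ge5\cdot3^{(k_1-4)/2},\qquad k_2+1\ge4\cdot3^{(k_2-3)/2},\qquad k_i+1\ge3^{k_i/2}\quad(i\ge3).$$
Since $\sum_i k_i=4n-(3n-6)=n+6$, Lemma 6 yields
$$N(G,\varphi)\ge20\cdot3^{(n+6-7)/2}=20\cdot3^{(n-1)/2}.$$

For lists $L_1,\dots,L_n$ of size five, identify the colours with distinct elements of a sufficiently large field $K$ of characteristic $5$. Repeat the proof of Lemma 6 with $Q=P_G$ and with functions $L_1\times\dots\times L_n\to K$. This time replace $x_i^5$ by $x_i^5-\prod_{\lambda\in L_i}(x_i-\lambda)$, which has degree at most $4$ and takes the same values on $L_i$. The rest of that proof is unchanged. So there are at least $\prod_i(5-\beta_i)$ proper colourings from the lists, and the same bound follows. ∎
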